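\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\BS{\mathbb S}
\def\BO{\mathbb O}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fG{{\mathfrak G}}
\def\fh{{\mathfrak h}}
\def\fl{{\mathfrak l}}
\def\fn{{\mathfrak n}}
\def\fr{{\mathfrak r}}
\def\fu{{\mathfrak u}}
\def\fsl{{\mathfrak{sl}}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\ot{\otimes}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Construction of complex simple Lie algebras\\
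from arbitrary projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We replace the minuscule and adjoint algorithms of Landsberg and Manivel by
one algorithm that accepts any irreducible projective variety. It stops
whenever a slope computed from osculating spaces is less than two, and its
output then satisfies a sharp inequality. The stable inputs attaining equality
yield exactly the varieties $G/P_\a$ with $\a$ long, and hence all complex
simple Lie algebras. The input is not assumed smooth or homogeneous.
\end{abstract}

\section{Overview}

Landsberg and Manivel \cite[Theorems 2.4 and 2.7]{LM} construct the minuscule
varieties and the fundamental adjoint varieties as images of rational maps
built from a smaller variety $Y\subset\PP T$. Their algorithms make two demands
on $Y$. It must be generalized minuscule, so a semisimple group is present from
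the start. Also, its tangent lines must span a subspace of codimension zero or
one in $\Lambda^2T$. We remove both demands.

We first attach to any irreducible variety $Y$ a number $\mu(Y)$, the largest
mean order of vanishing, at a general point, of a linear system of hyperplane
sections. We show that the algorithm stops if $\mu(Y)<2$, and that the mean
degree of the components of the resulting map is at most $1/(2-\mu(Y))$.

Next we determine all the cases of equality. Equality creates a simple Lie
algebra, and for stable $Y$ the outputs are exactly the $G/P_\a$ with $\a$ a
long simple root. Homogeneity is thus a conclusion. On the way we characterize
the generalized minuscule varieties by a numerical identity. Finally, when
$\mu(Y)=2$, we show that the Lie algebra produced is finite dimensional unless
$Y$ projects onto a homogeneous variety coming from an affine Lie algebra.

\smallskip

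For homogeneous $Y$, a general algorithm is sketched in
\cite[Remark 5.9]{LM}. The presentation of the nilradical that justifies it
follows from Serre's relations; see Hwang and Mok \cite{HM}. Our contribution
concerns arbitrary $Y$, where the closest results treat the two original
algorithms. Fu and Hwang study maps of minuscule type in \cite{FH2} and
classify the smooth outputs in degree two in \cite{FH1}. In \cite{FH3} they
introduce the analogue for Heisenberg groups and prove that the equations in
the adjoint algorithm arise by prolongation. For Legendrian inputs,
Buczy\'nski \cite{Bu} deduces homogeneity from smoothness and quadratic
equations, and Ye \cite{Ye} classifies those whose dual variety is a quartic
hypersurface.

Our proofs compare two estimates of one trace. The upper estimate is local and
comes from a surjectivity statement of Lefschetz type. The lower estimate
comes from the tensor product theorem of Faltings and W\"ustholz \cite{FW}.
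The passage from semistable filtrations to a group is modeled on the Tannakian
picture in \cite{DOR}. The idea of generating a Lie algebra from Lefschetz
operators and their duals is taken from Looijenga and Lunts \cite{LL}.

\section{Statements of main results}

Throughout, $Y\subseteq\PP T$ is an irreducible, linearly nondegenerate complex
projective variety with affine cone $\hat Y$. We write $n=\dim Y$ and
$m=\dim T$. As in \cite{LM}, $Y$ is {\em generalized minuscule} if it is the
closed orbit $H/P$ in an irreducible module of a semisimple group, and the
unipotent radical of $P$ is abelian. Such a $Y$ is a Segre product of Veronese
re-embeddings $v_{d_i}(X_i)$ of minuscule varieties. We allow $Y$ to be a point.

\begin{defi}\label{dslope}
For general $y\in\hat Y$, let
$\CC y=T^{(0)}_y\subseteq T^{(1)}_y\subseteq\cdots\subseteq T$ be the affine
osculating spaces, and let $N_j=T^{(j)}_y/T^{(j-1)}_y$. The {\em slope} of $Y$ is
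$$s(Y)=\frac1m\sum_j j\dim N_j .$$
A {\em projection} of $Y$ is the closure $Y'\subseteq\PP T'$ of its image under
a linear surjection $T\to T'\ne0$. Let $\mu(Y)$ be the largest slope of a
projection, including $Y$ itself. Call $Y$ {\em stable} if $s(Y')<s(Y)$
whenever $\dim T'<m$.
\end{defi}

\subsection{The construction}

\noindent{\bf The algorithm.} Let $R\subseteq S^2T$ be the span of the tensors
$y\ot y$ with $y\in\hat Y$. Let $K\subseteq\Lambda^2T$ be the span of the
tangent lines at general points, that is, of the tensors $y\ot b-b\ot y$ with
$b\in T^{(1)}_y$. Set $V_0=\CC$, $V_1=T$ and, for $k\ge2$,
$$V_k=T^{\ot k}\Big/\Big(T^{\ot(k-2)}\ot R+\sum_{i+j=k-2}T^{\ot i}\ot K\ot T^{\ot j}\Big).$$
Thus $V_2^*=I_2(Y)\oplus K^\perp$, and for $k\ge2$ the space $V_{k+1}^*$ consists
of the forms in $T^*\ot V_k^*$ that vanish on $K\ot T^{\ot(k-1)}$.

Let $\fn=\fn(Y)=\bigoplus_{k\ge1}\fn_k$ be the Lie algebra generated by $T$ with
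relations $K$. Then $V=\bigoplus V_k=U(\fn)/U(\fn)R$ is an $\fn$-module
generated by $v=1\in V_0$. The algorithm {\em stops} if $\fn$ and $V$ are finite
dimensional. Its {\em output} $X(Y)$ is then the closure of the image of
$$\phi:\fn\to\PP V,\qquad x\mapsto[\exp(x)v].$$
The components of $\phi$ in $V_k$ have weighted degree $k$, so their mean degree is
$$d(Y)=\frac{1}{\dim V}\sum_k k\dim V_k .$$

When $K=\Lambda^2T$, we have $\fn=T$, and $V_k^*$ is the space of symmetric forms
with $F(y,y,T,\dots,T)=0$ for all $y\in\hat Y$. By polarization this is
$I_k(\sigma_{k-1}(Y))$. So in this case $\phi$ is the map of the minuscule
algorithm of \cite{LM}.

\begin{theo}\label{tbound} {\rm (The algorithm is effective.)}
If $\mu=\mu(Y)<2$, then the algorithm stops, and
$$d(Y)\le\frac1{2-\mu},\qquad\qquad \sum_k k\dim\fn_k\le\frac{n+2}{2-\mu}.$$
\end{theo}

Let $\fg$ be a simple Lie algebra and $\a$ a long simple root, with root vector
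$e_\a$. (If all roots have the same length, all are long.) The coefficient of
$\a$ defines a grading $\fg=\bigoplus\fg_k$, given by the eigenvalues of an
element $z\in\fg$. Put $\fg_+=\bigoplus_{k>0}\fg_k$, and let
$Y(\fg,\a)\subseteq\PP\fg_1$ be the closed orbit of the group of $\fg_0$, which
is the orbit of $[e_\a]$.

\begin{theo}\label{tmain} {\rm (Geometric construction of the varieties $G/P_\a$.)}
Let $Y$ be stable, of slope $s<2$. The following are equivalent:
\begin{enumerate}
\item $d(Y)=1/(2-s)$;
\item $s(v_2(Y))=2s$;
\item $Y$ is generalized minuscule;
\item $Y=Y(\fg,\a)$ for a simple Lie algebra $\fg$ and a long simple root $\a$.
\end{enumerate}
In this case $\fn=\fg_+$, $V$ is the irreducible $\fg$-module of lowest weight
$-\omega_\a$, and $X(Y)=G/P_\a$ in its minimal embedding. Conversely, every
$Y(\fg,\a)$ is stable of slope less than two, and attains both bounds of
Theorem \ref{tbound}.
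\end{theo}

Here $v_2(Y)$ is taken in its linear span. The equivalence of (2) and (3) holds
for every slope.

\begin{theo}\label{tver}
If $Y$ is stable, then $s(v_2(Y))\ge2s(Y)$, with equality if and only if $Y$ is
generalized minuscule.
\end{theo}

The characterization in \cite[Theorem 4.1]{LM} assumes homogeneity, and this one
does not. The two classes of varieties constructed in \cite{LM} are the first
cases of Theorem \ref{tmain}.

\begin{coro}\label{cLM}
A generalized minuscule $Y$ for which $K$ has codimension zero (resp.\ one) in
$\Lambda^2T$ is stable of slope less than two. The outputs of these $Y$ are
exactly the minuscule (resp.\ fundamental adjoint) varieties.
\end{coro}

\subsection{The boundary cases}

Equality can be analyzed without any stability hypothesis. Let $\fg$ and $\a$ be
as above. Let $\fu$ be a finite dimensional nilpotent Lie algebra on which $\fg$
acts by derivations, $z$ acting with integer eigenvalues. Grade
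$\fG=\fg\ltimes\fu$ by $z$, and assume that
\begin{equation}\label{equad}
(\ad e_\a)^2\,\fu_{-1}=(\ad e_\a)^2\,\fu_0=0 .
\end{equation}
Let $Y(\fg,\a,\fu)\subseteq\PP\fG_1$ be the closure of the orbit of $[e_\a]$
under the group of $\fG_0$.

\begin{theo}\label{tall}
We have $\mu(Y)<2$ and $d(Y)=1/(2-\mu(Y))$ if and only if $Y$ is one of the
varieties $Y(\fg,\a,\fu)$.
\end{theo}

The threshold two cannot be raised, and we can say exactly what happens there.

\begin{theo}\label{taff}
Suppose $\mu(Y)=2$. Then $\dim\fn_k\le m(n+2)$ for all $k$. The algebra $\fn$ is
infinite dimensional if and only if some projection $Y'$ of $Y$ is generalized
minuscule of slope two. For such a $Y'$, the algebra $\fn(Y')$ is the positive
part of an affine Kac--Moody algebra graded by a simple root.
\end{theo}

\begin{rema}
Above two, the slope does not decide whether the algorithm stops. The curve
$t\mapsto[1,t,t^3,\dots,t^{2^r-1}]$ has $K=\Lambda^2T$, so the algorithm stops.
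The rational normal curve in $\PP^r$ has the same slope $r/2$, and for $r\ge4$
it does not. Note also that Theorem \ref{tmain} says nothing about short roots.
No simple Lie algebra is missed, since each has a long simple root.
\end{rema}

\section{Examples}

\subsection{Homogeneous inputs}

If $Y$ is the Segre product of the $v_{d_i}(X_i)$, with $X_i$ minuscule, then
$s(Y)=\sum d_i\,s(X_i)$ by Lemma \ref{ladd}. If the output $X$ is minuscule, its
normal spaces are the $V_k$, so $s(X)=d(Y)=1/(2-s(Y))$. Starting from a point,
of slope zero, these two rules give
$$\begin{array}{c|ccccccc}
X&\PP^k&\QQ^k&G(a,a+b)&G_{Lag}(k,2k)&\BS_k&\BO\PP^2&E_7/P_7\\ \hline
s(X)&\frac{k}{k+1}&1&\frac{ab}{a+b}&\frac k2&\frac k4&\frac43&\frac32
\end{array}$$
for the minuscule varieties, in the notation of \cite{LM}. The varieties
$Y(\fg,\a)$ are the solutions of the single inequality $\sum d_i\,s(X_i)<2$:
$$\begin{array}{c|l}
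\fg&Y\\ \hline
A&\PP^a\times\PP^b\quad(a,b\ge0)\\
B,D&\PP^a\times\QQ^k\quad(a\ge0,\ k\ge1),\quad G(2,k)\\
C&v_2(\PP^k)\\
G_2&v_3(\PP^1)\\
F_4&G_{Lag}(3,6),\ \ \PP^1\times v_2(\PP^2)\\
E_6&\BS_5,\ \ G(3,6),\ \ \PP^1\times G(2,5),\ \ \PP^1\times\PP^2\times\PP^2\\
E_7&\BS_6,\ \ G(3,7),\ \ \PP^1\times G(2,6),\ \ \PP^1\times\PP^2\times\PP^3,\\
&\PP^2\times G(2,5),\ \ \PP^1\times\BS_5,\ \ \BO\PP^2\\
E_8&\BS_7,\ \ G(3,8),\ \ \PP^1\times G(2,7),\ \ \PP^1\times\PP^2\times\PP^4,\\
&\PP^3\times G(2,5),\ \ \PP^2\times\BS_5,\ \ \PP^1\times\BO\PP^2,\ \ E_7/P_7 .
\end{array}$$
For instance, $\PP^1\times\PP^2\times\PP^4$ has slope $59/30$ and output $E_8/P_4$.
The $\fn_k$ have dimensions $30,30,20,15,6,5$, and both sides of the second bound
in Theorem \ref{tbound} equal $270$.

\subsection{Other inputs}

Every curve is stable, of slope $(m-1)/2$. For curves, Theorem \ref{tver} is
Castelnuovo's bound $\dim R\ge2m-1$, with equality only for the rational normal
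curve.

The smooth cubic scroll in $\PP^4$ is stable of slope $6/5$. The $V_k$ have
dimensions $1,5,3$, and $d(Y)=11/9<5/4$.

Take $\fg$ of type $G_2$ and $\fu=\CC^7$ abelian. Then $Y(\fg,\a,\fu)$ is the
rational normal scroll $S(1,3)\subset\PP^5$. It attains equality in the first
bound and is not homogeneous. So stability cannot be omitted from Theorem
\ref{tmain}, even for smooth $Y$.

\section{Local differential geometry}

\subsection{Filtered spaces}

A {\em filtered space} is a finite dimensional vector space $A$ with a finite
increasing filtration $(A^{(j)}_y)_{j\in\mathbb Z}$, from $0$ to $A$, that depends
algebraically on a general point $y\in\hat Y$. We call $j$ the {\em order}.
Subspaces, quotients, duals and tensor products inherit filtrations. Subspaces
are always independent of $y$. The symbol $\gr$ refers to a very general $y$, so
that $y$ is general for each of the countably many spaces under discussion.

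The slope $s(A)$ is the mean order on $\gr A$, and $\mu(A)$ is the largest slope of
a nonzero quotient. We call $A$ {\em semistable} if $\mu(A)=s(A)$. Since
$s(A)\dim A$ is additive in exact sequences, this means equally that every nonzero
subspace has slope at least $s(A)$. In particular, semistability passes to duals.
The zero space counts as semistable of every slope. By the Harder--Narasimhan
formalism \cite[Chapter I]{DOR}, $A$ has a unique largest quotient $A/A'$ of slope
$\mu(A)$, and $\mu(A')<\mu(A)$ if $A'\neq0$.

We filter $T$ by the osculating spaces. These map onto the osculating spaces of
any projection, so $s(T)=s(Y)$ and $\mu(T)=\mu(Y)$.

\begin{prop}\label{pfil}
\begin{enumerate}
\item $\mu(A\ot B)=\mu(A)+\mu(B)$. In particular, tensor products of semistable
spaces are semistable.
\item Let $u:A\to B$ be a filtered map between semistable spaces of slope $s$. Its
kernel, image and cokernel are semistable of slope $s$, and their formation
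commutes with $\gr$.
\end{enumerate}
\end{prop}

\begin{proof}
Faltings and W\"ustholz \cite[\S4]{FW} prove (1) for complex vector spaces with
finitely many filtrations, the slope being averaged over the filtrations; see also
\cite{To}. To reduce to this case, take the filtrations at $r$ general points of
$\hat Y$, and let $\mu_r$ be the resulting maximal slope. For each quotient of $A$,
the points at which its slope is not the generic one lie in a proper closed
subset. If $g$ bounds the dimensions of the Grassmannians of $A$, a dimension count
shows that no quotient is exceptional at more than $g$ of our points. The slopes
are bounded, so $\mu_r(A)\to\mu(A)$. The same holds for $B$ and $A\ot B$.

For (2), let $s'$ and $s''$ be the slopes of the image as a quotient of $A$ and as
a subspace of $B$. Then $s\ge s'\ge s''\ge s$. So the two filtrations of the image
coincide, and the assertions follow.
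\end{proof}

The space $T^{(j)}_y$ is spanned by the derivatives of order at most $j$ of a local
parametrization of $\hat Y$. Differentiating local sections of $T^{(j)}$ in a
tangent direction therefore defines, for each $e\in N_1$, an operator
$$\theta_e:N_j\to N_{j+1}$$
on $\gr T=\bigoplus N_j$. These operators commute, $\theta_e y=e$, and they generate
$\gr T$ from $y$. This is Cartan's prolongation property of the fundamental forms.
Let $E=\{\theta_e\}$, acting on tensors by derivations. For every subspace
$B\subseteq T^{\ot k}$,
\begin{equation}\label{ehiggs}
E\cdot\gr B\subseteq\gr B,
\end{equation}
because the derivative of a $B$-valued function is $B$-valued.

\subsection{Symmetries from slopes}

An {\em Euler element} at $y$ is an endomorphism $\e$ of $T$ that preserves the
osculating spaces and acts on $N_j$ by $j$. It is diagonalizable, and its
eigenspaces identify $T$ with $\gr T$.

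\begin{prop}\label{psym}
Let $T$ be semistable of slope $s$. Consider a countable family of quotients
$T^{\ot k}/B$, each zero or of slope $ks$. Let $\fa\subseteq\End T$ be the Lie
algebra preserving all the subspaces $B$.
\begin{enumerate}
\item For very general $y$, the algebra $\fa$ contains an Euler element $\e$ at $y$.
Under the resulting identification $T=\gr T$, we have $B=\gr B$ and $E\subseteq\fa$.
\item Every composition factor of the $\fa$-module $T$ has slope $s$, that is, $\e$
has mean eigenvalue $s$ on it. If $Y$ is stable, $T$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
Finitely many of the $B$ suffice to define $\fa$, so $\fa$ is the kernel of a
filtered map
$$\End T\to\bigoplus\Hom(B,T^{\ot k}/B).$$
The spaces $B$ and $T^{\ot k}/B$ are semistable of slope $ks$, so both sides are
semistable of slope zero. By Proposition \ref{pfil}, so is $\fa$, and $\gr\fa$ is the
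full stabilizer of these spaces $\gr B$. This stabilizer contains the grading
operator of $\gr T$. A lift of it to $\fa^{(0)}_y$ is an Euler element. It preserves
every $B$, so $B=\gr B$, and \eqref{ehiggs} gives $E\subseteq\fa$.

The associative algebra $\mathcal A$ generated by $\fa$ is the image of a tensor
power of $\fa$, since $\fa$ contains the identity. Its radical $J$ is the kernel of
the trace form $\mathcal A\to\mathcal A^*$. Hence $\mathcal A$ and $J$ are semistable
of slope zero, and the layers $J^iT/J^{i+1}T$ are semistable of slope $s$. Each layer
is a direct sum of irreducible $\fa$-modules. The Euler elements respect this
decomposition, so it is a direct sum of filtered spaces, and each summand has slope
$s$. If $Y$ is stable, an irreducible quotient of $T$ must therefore be $T$.
\end{proof}

\begin{lemm}\label{lhom}
Let $\fa\subseteq\End T$ be an irreducible Lie algebra. Suppose that for very general
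$y$ it contains an Euler element at $y$, and that $\fa y\subseteq T^{(1)}_y$. Then $Y$
is generalized minuscule.
\end{lemm}

\begin{proof}
Up to scalars, $\fa$ is the Lie algebra of a semisimple group $H$. Its vector fields
are tangent to $\hat Y$, so $H$ preserves $Y$. The nonpositive eigenspaces of $\ad\e$
form a parabolic subalgebra fixing $[y]$. So $[y]$ lies in the closed orbit, and $Y$ is
that orbit, say $H/P$. Now $\e$ acts as the identity on the tangent space at $[y]$. All
roots occurring in that space thus take the value one on $\e$, and the sum of two of
them is never a root. So the unipotent radical of $P$ is abelian.
\end{proof}

\begin{lemm}\label{ladd}
Let $Y$ be the Segre product of the $v_{d_i}(X_i)$, where $X_i=H_i/P_{\b_i}$ is
minuscule, and let $y\in T$ be a lowest weight vector. The order of a weight vector of
$T$ is the number of roots $\b_i$, with multiplicity, that must be added to the weight
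of $y$ to reach it. Moreover $s(Y)=\sum d_i\,s(X_i)$.
\end{lemm}

\begin{proof}
Let $\e'$ be the sum of the fundamental coweights of the $\b_i$. It has eigenvalues
$-1,0,1$ on the Lie algebra $\fh$ of $\prod H_i$, and the eigenspace for $1$ generates
$T$ from $y$. This gives the first assertion. Since $\e'$ is traceless, $-s(Y)$ is the
value on $\e'$ of the lowest weight $-\sum d_i\omega_{\b_i}$. This is linear in the $d_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tver}]
The span of $v_2(Y)$ is $R$, and its $j$-th osculating space consists of tensors of order
at most $j$ in $T\ot T$. Since $T\ot T$ is semistable,
$$s(v_2(Y))\ge s(R)\ge2s(Y).$$
Lemma \ref{ladd} gives equality if $Y$ is generalized minuscule.

Conversely, assume equality. Then the two filtrations of $R$ agree, so $E$ generates
$\gr R$ from $y\ot y$. Apply Proposition \ref{psym} to $T^{\ot2}/R$. Let $a\in\fa$ satisfy
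$[\e,a]=ja$ with $j\ge2$. Then
$$ay\ot y+y\ot ay=P\cdot(y\ot y)$$
for some $P\in S^jE$. Choose a basis $e_i$ of $N_1$ and view $P$ as a polynomial in the
$\theta_{e_i}$. The component of this identity in $N_1\ot N_{j-1}$ reads
$\sum e_i\ot(\partial_iP)y=0$. Its component in $N_j\ot N_0$ and Euler's formula then give
$$ay=Py=\frac1j\sum\theta_{e_i}(\partial_iP)y=0.$$
Thus $\fa y\subseteq T^{(1)}_y$, and Lemma \ref{lhom} applies.
\end{proof}

\section{Proof of the bounds}

\noindent{\bf Strategy.} If $Y=Y(\fg,\a)$, then $y$ belongs to an $\fsl_2$-triple acting on
$V$. For arbitrary $Y$ there is no lowering operator, but we show that half of the hard
Lefschetz property survives. It bounds from above a trace that Proposition \ref{pfil}
bounds from below.

\smallskip

Filter $V_k$ and $\fn_k$ as quotients of $T^{\ot k}$, using the map
$b_1\ot\cdots\ot b_k\mapsto[b_1,[\dots,b_k]]$ for $\fn_k$. Let $V_{k,j}$ and $\fn_{k,j}$ be
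the graded pieces of order $j$. Then $\gr\fn$ is a Lie algebra generated by $\gr T$, and
$\gr V$ is a module over it generated by $v$. By \eqref{ehiggs}, $E$ acts on both. So
$$L=E\ltimes\gr\fn$$
is a bigraded Lie algebra acting on $\gr V$, with $E$ in bidegree $(0,1)$ and $y$ in
bidegree $(1,0)$. It is generated by $y$ and $E$. Define the {\em weight} operator $h$ by
$$h=2k-j\ \text{ on }L_{k,j},\qquad h=2k-j-1\ \text{ on }V_{k,j}.$$
The action of $y$ preserves the order and raises the weight by two.

\begin{lemm}\label{llef}
The spaces $V_{\bullet,j}$ for $j\ge0$, and $L_{\bullet,j}$ for $j\ge1$, are finite
dimensional. In each of them, for every $i>0$, the $i$-th power of $y$ maps the part of
weight $-i$ onto the part of weight $i$. Moreover
$$\fn_{\bullet,0}=\CC y,\qquad\fn_{\bullet,1}=N_1,\qquad\fn_{j,j}=0\ \text{ for }j\ge2.$$
\end{lemm}

\begin{proof}
The map $\ad y$ sends $E$ isomorphically to $N_1$, and it kills $N_1$ by the definition of
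$K$. So $W=E\oplus N_1$ is a sum of two dimensional $\fsl_2$-modules, with raising operator
$\ad y$ and weight operator $h$. Since $y^2v=0$, the span $\langle v,yv\rangle$ is also such
a module.

The subalgebra generated by $W$ is stable under $\ad y$, so together with $\CC y$ it spans
$L$. Hence $L_{\bullet,j}$ is a quotient of $W^{\ot j}$ for $j\ge1$. By moving the factors $y$
to the right, we see likewise that $V_{\bullet,j}$ is a quotient of
$W^{\ot j}\ot\langle v,yv\rangle$. Both quotient maps commute with $y$ and $h$. The asserted
surjectivity holds in finite dimensional $\fsl_2$-modules, and it passes to such quotients.

This also describes the orders zero and one. Finally $\fn_{j,j}=(\ad y)^jL_{0,j}$, and
$L_{0,j}=0$ for $j\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tbound}]
By Proposition \ref{pfil}, nonzero quotients of $T^{\ot k}$ have slope at most $k\mu$. Therefore
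\begin{equation}\label{elow}
\tr(h|\gr V_k)\ge\big((2-\mu)k-1\big)\dim V_k,\qquad
\tr(h|\gr\fn_k)\ge(2-\mu)k\dim\fn_k .
\end{equation}
By Lemma \ref{llef}, a piece $V_{k,j}$ of weight $i>0$ is no larger than the piece $V_{k-i,j}$,
which has weight $-i$ and smaller degree. Hence for every $l$,
\begin{equation}\label{eV}
\sum_{k\le l}\big((2-\mu)k-1\big)\dim V_k\le\sum_{k\le l}\tr(h|\gr V_k)\le0 .
\end{equation}
If $\mu<2$, the coefficients on the left exceed one for large $k$. So $V$ is finite dimensional,
and $d(Y)\le1/(2-\mu)$.

For $\fn$, the orders zero and one contribute $n+2$ to the trace. Let $p=(k_p,j_p)$ run over the
bidegrees with $j_p\ge2$ and negative weight $-i_p$. Put $a_p=\dim\fn_{k_p,j_p}$ and
$a'_p=\dim\fn_{k_p+i_p,j_p}$, so that $a'_p\le a_p$. For $l\ge1$,
\begin{equation}\label{en}
\sum_{k\le l}\tr(h|\gr\fn_k)+\sum_{k_p+i_p\le l}i_p(a_p-a'_p)
+\sum_{k_p\le l<k_p+i_p}i_pa_p=n+2 .
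\end{equation}
The last two sums are nonnegative, so \eqref{elow} gives the second bound.
\end{proof}

\section{Proofs of the construction theorems}

\subsection{From equality to a Lie algebra}

Assume that $\mu=\mu(Y)<2$ and $d(Y)=1/(2-\mu)$. We prove that $Y=Y(\fg,\a,\fu)$.

For large $l$, both inequalities in \eqref{eV} are equalities. The first shows that every nonzero
$V_k$ has slope $k\mu$. In particular $T=V_1$ is semistable. The second shows that the surjections
of Lemma \ref{llef} are bijections on $\gr V$.

Apply Proposition \ref{psym} to $V_2=T^{\ot2}/(R\oplus K)$. The algebra $\fa$ preserves $R$ and $K$,
so it acts on $\fn$ and on $V$. An Euler element $\e\in\fa$ identifies these with $\gr\fn$ and $\gr V$.
The identity of $T$ acts on $V$ as the degree operator $\delta$. Thus $h=2\delta-\e-1$ belongs to
$$\tilde\fa=\fa\oplus\CC\,{\rm Id}_V\subseteq\End V .$$
We also regard $T$ as a subspace of $\End V$.

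\medskip\noindent{\bf The lowering operator.}
By bijectivity, each $V_{\bullet,j}$ is an $\fsl_2$-module. So there is $f\in\End V$, of degree $-1$
and order zero, such that $(y,h,f)$ is an $\fsl_2$-triple.

For $j\ge1$, consider the image of $L_{\bullet,j}$ in the $\fsl_2$-module $\End V$. On this image the
map $(\ad y)^i$ from weight $-i$ to weight $i$ is surjective by Lemma \ref{llef}. It is injective because
it is so on $\End V$. The image is therefore generated under $\ad y$ by vectors of weight $-i\le0$ killed
by $(\ad y)^{i+1}$. These are lowest weight vectors of $\End V$, so the image is stable under $\ad f$. It
follows that
$$[f,T]\subseteq\CC h+E\subseteq\tilde\fa .$$

\medskip\noindent{\bf The symmetries preserve $Y$.}
Let $a\in\fa$ satisfy $[\e,a]=ja$ with $j\ge2$. Then $a$ has weight $-j$ in $\End V$. On the other hand
$$(\ad y)^ja=-(\ad y)^{j-1}(ay)$$
lies in the image of $\fn_{j,j}=0$. Hence $a=0$. So all weights of $\tilde\fa$ are at least $-1$, and
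$\fa y\subseteq T_y^{(1)}$. Equality holds since $E\subseteq\fa$. As $y$ is very general, the connected
group of $\fa$ preserves $\hat Y$, and the orbit of $y$ is dense.

\medskip\noindent{\bf Construction of the Lie algebra.}
Put $\tilde\fG_1=T$ and $\tilde\fG_0=\tilde\fa$. Let $\tilde\fG_{-1}$ be the space of $x\in\End V$ of degree
$-1$ with $[x,T]\subseteq\tilde\fa$. It is an $\tilde\fa$-module containing $f$. By the Jacobi identity,
these three spaces generate a graded Lie algebra $\tilde\fG\subseteq\End V$ having them as its components
of degrees $1,0,-1$, and its positive part is generated by $T$.

The algebra $\tilde\fG$ is algebraic, being generated by an algebraic subalgebra and nilpotent elements.
Every reductive subgroup of a linear algebraic group lies in a Levi subgroup \cite{Mo}. So
$\tilde\fG=\fl\ltimes\fr$, where $\fr$ is the Lie algebra of the unipotent radical, and $\fl$ is reductive
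and contains $\delta,y,h,f$. Both $\fl$ and $\fr$ are graded.

On $T$ we have $\ad h=2-\e$, so $y$ spans the part of weight two, and there is no higher weight. Thus $y$
lies in a single simple ideal $\fg$ of $\fl$, and then so do $h$ and $f$. Since $Y$ is nondegenerate, $y$
generates $T$ as an $\tilde\fa$-module. Projecting to $\fl$, we find that $\fl_1=\fg_1$ is generated by $y$
under $\fg_0$, and that $\fg_1$ generates $\fg_+$.

Choose a Cartan subalgebra of $\fg_0$ containing $h$, and positive roots of $\fg_0$ on which $h\le0$. Declare
the roots of $\fg_+$ positive. Then $y$ is a lowest weight vector of $\fg_1$. So $y=e_\a$ for a simple root
$\a$, and $\a$ is the only simple root of positive degree. The part of weight $-2$ of $\fg_{-1}$ is the root
space of $-\a$, so $h=\a^\vee$. The following lemma shows that $\a$ is long.

\begin{lemm}\label{llong}
Let $\fg$ be simple and graded by a simple root $\a$. If the eigenvalues of $\a^\vee$ on $\fg_0$ are at least
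$-1$, then $\a$ is long.
\end{lemm}

\begin{proof}
Otherwise some simple root $\b$ is longer than $\a$. It is a root of a simple ideal of $\fg_0$, and its
conjugates under the Weyl group of this ideal span all the roots of the ideal. As the Dynkin diagram of $\fg$
is connected, one conjugate $\b'$ is not orthogonal to $\a$. Then one of $\pm\b'$ takes a value at most $-2$ on
$\a^\vee$.
\end{proof}

\noindent{\bf The radical.}
Let $z\in\fg$ be the grading element, and write
\begin{equation}\label{ekappa}
h=\a^\vee=\kappa z+h',\qquad h'\in[\fg_0,\fg_0].
\end{equation}
Pairing with $z$ under the Killing form shows that $\kappa>0$.

The composition factors of the $\tilde\fa$-module $T$ are irreducible $\fl_0$-modules, so $z$ acts on each by a
scalar. The mean weight of the factor is $\kappa$ times this scalar, and it equals $2-\mu$ by Proposition
\ref{psym}. One of the factors is $\fg_1$, on which $z=1$. Since $z$ is semisimple, $z=1$ on all of $T$.

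The semisimple element $\delta-z$ thus commutes with $\fg$ and with $T$. Let $\fu$ be its centralizer in $\fr$,
and let $\fG=\fg\ltimes\fu$. Then $\fG$ is graded by $z$, we have $\fG_1=T$, and
$[\fG_0,y]=[\tilde\fa,y]=T^{(1)}_y$. So the orbit of $y$ under the group of $\fG_0$ is dense in $\hat Y$.

It remains to check \eqref{equad}. We have $(\ad y)^2\fu_0\subseteq[y,T^{(1)}_y]=0$. Suppose that a weight vector
$x\in\fu_{-1}$ has $(\ad y)^2x\ne0$. This element lies in $\fu\cap T^{(1)}_y$, so it has weight one. Then $x$ has
weight $-3$, so $(\ad y)^3x\ne0$, a contradiction. Hence $Y=Y(\fg,\a,\fu)$.

\subsection{From a Lie algebra to equality}

Now let $Y=Y(\fg,\a,\fu)$ and $T=\fG_1$. Let $(y,h,f)$ be the $\fsl_2$-triple of $\a$, and define $\kappa>0$ by
\eqref{ekappa}.

\medskip\noindent{\bf The slope.}
Decompose $\fG$ into graded irreducible $\fsl_2$-modules. Since $\a$ is long and \eqref{equad} holds, a summand that
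meets both $\fG_0$ and $\fG_1$ is either $\langle f,h,y\rangle$ or two dimensional. Consequently:
\begin{itemize}
\item the weights of $\fG_0$ are at least $-1$;
\item $[\fG_0,y]$ is the part of $T$ of positive weight, and it commutes with $y$;
\item the part of $T$ of weight at least two is $\CC y$.
\end{itemize}
An irreducible $\fg_0$-submodule of $T$ has mean weight $\kappa$, so its top weight is positive. It is generated from
its top weight by the part of $\fg_0$ of weight $-1$. Hence $T^{(j)}_y$ is the part of $T$ of weight at least $2-j$.
Thus $Y$ is nondegenerate and $s(Y)=2-\kappa$.

The largest quotient of $T$ of maximal slope is unique, hence a $\fg_0$-module, hence of slope $2-\kappa$. So
$\mu(Y)=2-\kappa<2$, and the algorithm stops.

\medskip\noindent{\bf The mean degree.}
Let $\chi$ be the character of $\fG_0$ that vanishes on $\fu_0$ and has $\chi(h)=-1$. Let $\fG_0$ act on the tensor
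algebra of $T$ by the natural action twisted by $\chi$. Let $x\in\fG_{-1}$ act by
$$x\cdot1=0,\qquad x\cdot(b\ot w)=[x,b]\cdot w+b\ot(x\cdot w).$$
This rule is $\fG_0$-equivariant. The commutator of $x$ with left multiplication by $b\ot b'-b'\ot b$ is left
multiplication by $[x,[b,b']]\in T$. The bracket of $\fG$ vanishes on $K$, so $x$ commutes with left multiplication by
$K$. Moreover
$$x\cdot(y\ot y)=[[x,y],y]+2\chi([x,y])\,y=0 .$$
Indeed, the two terms cancel for $x=f$, and both vanish on $\fu_{-1}$ and on the other root spaces of $\fg_{-1}$. By
equivariance, $x$ kills $R$.

So $\fG_{-1}$ acts on $V$, and $h=[y,f]$ is traceless on $V$. By \eqref{ekappa}, its mean eigenvalue on $V_k$ is
$\kappa k-1$. Hence $d(Y)=1/\kappa$. This completes the proof of Theorem \ref{tall}.

\begin{prop}\label{pGP}
The variety $Y=Y(\fg,\a)$ is stable and generalized minuscule, and it attains both bounds of Theorem \ref{tbound}.
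Moreover $\fn=\fg_+$, the space $V$ is the irreducible $\fg$-module of lowest weight $-\omega_\a$, and $X(Y)=G/P_\a$.
\end{prop}

\begin{proof}
The $\fg_0$-module $T$ is irreducible and $2z-h$ is an Euler element, so Lemma \ref{lhom} applies. The sum of the minimal
nonzero subspaces of slope $s(Y)$ is invariant, so it is $T$. By Proposition \ref{pfil}, $T$ is a direct sum of some of them
as a filtered space. A general line $\CC y=T^{(0)}_y$ then lies in one summand. Since $Y$ is irreducible and nondegenerate,
there is only one summand, and $Y$ is stable.

The decomposition into $\fsl_2$-modules gives $\tr(h|\fg_+)=n+2$, that is, $\kappa\sum_{k>0}k\dim\fg_k=n+2$. By Theorem
\ref{tbound}, the surjection $\fn\to\fg_+$ is therefore an isomorphism.

Now $U(\fn)$ is the $\fg$-module induced from the character $\chi$ of $\bigoplus_{k\le0}\fg_k$, and the computation above shows
that $U(\fn)R$ is a submodule. So $V$ is a finite dimensional $\fg$-module generated by a lowest weight vector of weight
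$-\omega_\a$. It is therefore irreducible, and $\phi$ parametrizes the big cell of its closed orbit.
\end{proof}

\subsection{Generalized minuscule inputs}

Let $Y$ and $\fh$ be as in Lemma \ref{ladd}. Following \cite[Remark 5.9]{LM}, add to the Dynkin diagram of $\fh$ a node $\a$,
joined only to the $\b_i$, with $\b_i(\a^\vee)=-1$ and $\a(\b_i^\vee)=-d_i$. The diagram is a tree, so its Cartan matrix is
symmetrizable. Let $\fg$ be the associated Kac--Moody algebra, graded by $\a$. Then $\fg_1=T$, with $e_\a=y$.

We use two standard facts \cite[Chapter 4 and Theorem 9.11]{Kac}. The algebra $\fg$ is finite dimensional (resp.\ affine) if and
only if the symmetrized matrix is positive definite (resp.\ positive semidefinite and singular). The sum of its positive root spaces
is presented by the Serre relations.

\begin{prop}\label{pKM}
We have $\fn(Y)=\fg_+$. The algebra $\fg$ is finite dimensional if and only if $s(Y)<2$, and then $\a$ is long and $Y=Y(\fg,\a)$.
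It is affine if and only if $s(Y)=2$.
\end{prop}

\begin{proof}
If $\b$ is a root of $\fh$ with $\b(\a^\vee)=-1$, then $(\ad e_\a)^2e_\b=0$, because $\b-\a$ is not a root. So the bracket of $\fg$
vanishes on $K$, and $\fn$ maps onto $\fg_+$. Let $\fh^+$ be the sum of the positive root spaces of $\fh$. The algebra
$\fh^+\ltimes\fn$ is generated by $y$ and the simple root vectors of $\fh$, and these satisfy the Serre relations. This gives the
inverse map (compare \cite{HM}).

By Lemma \ref{ladd}, $h=\a^\vee$ acts on $N_j$ by $2-j$. Let $h'$ be the orthogonal projection of $h$ to the span of the other simple
coroots, on which the form is positive definite. Then $h-h'$ commutes with $\fh$, so it acts on $T$ by the scalar $\a(h-h')$. This
scalar is $2-s(Y)$, since $h'$ is traceless. Therefore
$$(h-h',h-h')=(h,h-h')=\tfrac12(h,h)\,(2-s(Y)),$$
which determines the type. In the finite case $\a$ is long by Lemma \ref{llong}.
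\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Assume (1). By Theorem \ref{tall}, $Y=Y(\fg,\a,\fu)$. Its projection $Y(\fg,\a)$ has the same slope $2-\kappa$, so stability forces
$\fu_1=0$, which gives (4). Proposition \ref{pGP} shows that (4) implies (1) and (3), and it proves the final assertions. Proposition
\ref{pKM} shows that (3) implies (4). Theorem \ref{tver} gives the equivalence of (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cLM}]
If $K=\Lambda^2T$, then $\fn=T$. If $K$ has codimension one, it is the kernel of an invariant two-form. This form is nondegenerate because
$T$ is irreducible, and $m\ge4$ because $K\neq0$. Any $b\in T$ is then orthogonal to two vectors whose bracket spans $\fn_2$, so $\fn_3=0$.

In both cases $\fn$ is finite dimensional, so $Y=Y(\fg,\a)$ by Proposition \ref{pKM}. In the first case $\fg_+$ is abelian and the output is
minuscule. In the second, the top piece $\fg_2$ is a line, so the highest root is a multiple of $\omega_\a$. It equals $\omega_\a$ because $\a$
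is long. Conversely, the simple root defining a minuscule or fundamental adjoint variety is long, and $\Lambda^2T/K=\fg_2$ has dimension zero or
one respectively.
\end{proof}

\subsection{Slope two}

\begin{proof}[Proof of Theorem \ref{taff}]
When $\mu=2$, every term on the left of \eqref{en} is a nonnegative integer.

The map $\ad y:\fn_l\to\fn_{l+1}$ preserves the filtration by order, and in particular the step of order at most $2l$. So its rank is at most the
dimension of the part of negative weight of $\gr\fn_l$, plus that of the part of weight at least two of $\gr\fn_{l+1}$. The first is the sum of the
$a_p$ with $k_p=l$. The second is the sum of the $a'_p$ with $k_p<l$ and $k_p+i_p=l+1$. By \eqref{en}, the rank is at most $n+2$. Since $T$ has a basis
of very general points of $\hat Y$, we get $\dim\fn_{l+1}\le m(n+2)$.

For a projection $Y'\subseteq\PP(T/T')$, the algebra $\fn(Y')$ is the quotient of $\fn$ by the ideal generated by $T'$. If $Y'$ is generalized minuscule
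of slope two, Proposition \ref{pKM} identifies $\fn(Y')$ and shows that $\fn$ is infinite dimensional.

\smallskip

Conversely, suppose that $\fn$ is infinite dimensional. By \eqref{en}, only finitely many of the traces $\tr(h|\gr\fn_k)$ and of the differences $a_p-a'_p$
are nonzero. So there are $k_0$ and $j_0$ with the following properties. For $k\ge k_0$, the space $\fn_k$ has slope $2k=\mu(T^{\ot k})$, and is therefore
semistable. For $j\ge j_0$, the space $\fn_{\bullet,j}$ is an $\fsl_2$-module lying in degrees at least $k_0$.

We may assume that $T$ is semistable. Indeed, let $T/T'$ be its largest quotient of slope two. By Proposition \ref{pfil}, all nonzero quotients of
$T^{\ot i}\ot T'\ot T^{\ot(k-i-1)}$ have slope less than $2k$, so this space maps to zero in $\fn_k$ for $k\ge k_0$. Replacing $Y$ by its projection to
$\PP(T/T')$ therefore does not change $\fn_k$ for large $k$.

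Apply Proposition \ref{psym} to the quotients $\fn_k$ with $k\ge k_0$. The algebra $\fa$ acts on them, with $[a,\ad b]=\ad(ab)$ for $b\in T$, and an Euler
element $\e\in\fa$ identifies them with the $\gr\fn_k$. Let $a\in\fa$ satisfy $[\e,a]=ra$ with $r\ge2$. For $j\ge j_0$, it defines a vector of weight $-r$ in the
$\fsl_2$-module $\Hom(\fn_{\bullet,j},\fn_{\bullet,j+r})$. As in \S6.1, this vector is killed by the $r$-th power of $y$, because $\fn_{r,r}=0$. So it is zero.

Thus $a$ kills the ideal $\bigoplus_{j\ge j_0}\fn_{\bullet,j}$ of $\gr\fn$, and so does $\ad(ab)$ for every $b\in T$. This ideal has finite codimension, so it
contains $\fn_k$ for some fixed $k\ge k_0$, independent of the very general point $y$. Hence
$$aT\subseteq Z=\{b\in T\mid[b,\fn_k]=0\}.$$
The space $Z$ is an $\fa$-submodule, and it is proper because $\fn_{k+1}\ne0$. Let $T''$ be an irreducible quotient of $T/Z$. It has slope two by Proposition
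\ref{psym}. All eigenvectors of $\ad\e$ in $\fa$ with eigenvalue at least two act trivially on it. Lemma \ref{lhom} therefore applies to the projection of $Y$ to
$\PP T''$, which is generalized minuscule of slope two.
\end{proof}

\end{document}
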